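# Linearizability in deques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearizability monitoring asks whether one recorded history of a concurrent data structure can be explained by a sequential execution. The problem is NP-complete in general, so it is usually studied for unambiguous histories, in which no value is inserted twice. Such histories can be monitored in time $O(n\log n)$ for registers, sets, stacks, queues and priority queues. How far this tractability extends has remained open.

We settle the case of the double-ended queue (deque), with push, pop and peek at both ends. In the first part of the paper we reduce monitoring to a scheduling problem with two clocks, and obtain an $O(n\log n)$ algorithm for deques without peeks. In the second part we give a polynomial algorithm that applies whenever any one of the six methods is absent. In the last part we prove that with all six methods the problem is NP-complete. Hence unambiguity does not ensure tractability, even for a standard container specified by finitely many forbidden patterns.

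## 1. Introduction

A concurrent data structure is *linearizable* if each operation appears to take effect at one instant between its invocation and its response [11]. Testing tools check this property one history at a time. This is the *monitoring problem*.

Gibbons and Korach [9] showed that monitoring is NP-complete already for a register, but takes time $O(n\log n)$ when all written values are distinct. The analogous restriction for containers is called *unambiguity*, and a tester can enforce it by tagging values. Gibbons, Bruno and Phillips [8] gave early algorithms for stacks, queues and priority queues.

Emmi and Enea [7] proposed a polynomial algorithm for a general class of *collection types*, by translation to Horn satisfiability. Abdulla et al. [1] and Lee and Mathur [13] found this translation to be incorrect, and Lee and Mathur state the tractability of the class as an open problem. Both papers treat individual types instead. The algorithms of [13] handle sets, stacks, queues and priority queues in time $O(n\log n)$, peek operations included.

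These results leave out the deque, which generalizes both stacks and queues, underlies work-stealing schedulers, and is part of `java.util.concurrent`. To our knowledge, neither a correct polynomial algorithm nor a hardness result was known for unambiguous deque histories. We show that the answer depends on one kind of value. A value *bounces* at an end if it is pushed and popped at that end and peeked at the other. There are three contributions.

The first is an $O(n\log n)$ algorithm for histories without bouncing values (Theorem 4.4). This covers all histories without peeks, in particular those of work-stealing deques.

The second is an algorithm running in time $3^k n^{O(1)}$, where $k$ is the smaller of the numbers of values bouncing at the two ends (Theorem 5.3). If any one of the six methods is absent then $k=0$.

The third is that monitoring unambiguous deque histories is NP-complete (Theorem 6.4). The complexity is thus determined for every subset of the deque interface. Moreover, unless P = NP, no general tractability theorem holds for a class of types that contains the deque.

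**Related work.** Violations of linearizability for queues and stacks can be characterized by bad patterns in the history [10, 5]. Our lower bound rules out an efficiently checkable characterization of this kind for deques, unless NP = coNP. Lee and Mathur [14] study a different restriction, a bounded number of threads. We do not bound the number of threads.

Several ingredients come from earlier work. We use the stack algorithm of [13] as a subroutine. Closing a history with concurrent pops, and cutting a stack history at times when the stack may be empty, appear in [1]. Auer et al. [2] characterize legal sequences of deque insertions and removals by planarity, and Proposition 3.2 can be read as a timed version of this with peeks. Our dynamic program follows Baptiste's decomposition for jobs of equal length [3]. Elffers and de Weerdt [6] obtain scheduling hardness from two locally coupled families of jobs with nested windows, as we do with different gadgets.

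**Overview.** Section 2 fixes the definitions. Section 3 turns histories into scheduling instances. Sections 4 and 5 give the two algorithms, and Section 6 the lower bound. Section 7 discusses consequences.

## 2. Deque histories

**Deques.** A deque holds a finite sequence of values, initially empty. Its ends are $L$ and $R$, and $\bar s$ is the end opposite to $s$. The operation $\mathit{push}_s(v)$ adds $v$ at end $s$. The operations $\mathit{peek}_s(v)$ and $\mathit{pop}_s(v)$ can be executed only if $v$ is the value at end $s$, and the latter removes it. These three operations are *at* end $s$.

The operation $\mathit{empty}$ can be executed only on the empty deque. It stands for a failed pop or peek, and is considered to be at both ends. A sequence of operations is *legal* if it can be executed.

**Histories.** A *history* $H$ is a set of $n$ operations, each with an integer interval $I(o)=[\mathit{inv}(o),\mathit{res}(o)]$. A *linearization* is a legal ordering of $H$ with timestamps $\tau(o)\in I(o)$ that do not decrease along the ordering.

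This agrees with the usual definition, which requires $o$ to precede $o'$ whenever $\mathit{res}(o)<\mathit{inv}(o')$. Indeed, given such an ordering, stamp each operation with the largest invocation time seen so far. Equal endpoints are only a convenience, since intervals can be widened slightly without changing the precedence relation. After sorting, we assume that all intervals lie in $[1,N-1]$ with $N=O(n)$.

**Unambiguity.** A history is *unambiguous* if each of its values is pushed exactly once and popped at most once. All histories below are unambiguous. A history is *closed* if every value is popped. Let $k_s(H)$ be the number of values that bounce at $s$, that is, are pushed at $s$, popped at $s$ and peeked at $\bar s$.

Let $H^s$ be obtained by adding $\mathit{pop}_s(v)$ for every unpopped value $v$. The new operations all have the same interval, later than those of $H$.

**Lemma 2.1.** *$H$ is linearizable iff $H^s$ is, and $k_{\bar s}(H^s)=k_{\bar s}(H)$. If $H$ is linearizable and has no bouncing value, then $H^L$ or $H^R$ has no bouncing value.*

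*Proof.* Any final content can be popped from end $s$, and the new pops can only create values bouncing at $s$. This gives the first sentence.

If both $H^L$ and $H^R$ have a new bouncing value, there are unpopped values $u,v$ such that $u$ is pushed at $L$ and peeked at $R$, and $v$ is pushed at $R$ and peeked at $L$. Whichever is pushed first stays in the deque and prevents the peek of the other. ∎

We test legality by forbidden patterns. Write $\mathit{get}$ for a pop or a peek. An omitted subscript is arbitrary.

**Lemma 2.2.** *An ordering of a closed history is legal iff it has none of the following subsequences, where $u\ne v$:*

- (P0) $\mathit{get}(v)\ \mathit{push}(v)$, *or* $\mathit{pop}(v)\ \mathit{peek}(v)$;
- (P1) $\mathit{push}(u)\ \mathit{empty}\ \mathit{pop}(u)$;
- (P2) $\mathit{push}(v)\ \mathit{push}_s(u)\ \mathit{get}_s(v)\ \mathit{pop}(u)$;
- (P3) $\mathit{push}(u)\ \mathit{push}_{\bar s}(v)\ \mathit{get}_s(v)\ \mathit{pop}(u)$.

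*Proof.* An ordering containing (P0) is illegal, so assume that (P0) does not occur. After a legal prefix the deque holds the values pushed and not yet popped. Among these, $u$ is nearer to end $s$ than $v$ iff $u$ was pushed after $v$ at $s$, or $v$ was pushed after $u$ at $\bar s$. So the next operation fails iff it is the $\mathit{empty}$ of a pattern (P1), or the $\mathit{get}$ of a pattern (P2) or (P3). ∎

In particular, legality is preserved by deleting all operations of a value, or an $\mathit{empty}$. A history whose operations are all pushes, pops and peeks at one end is a stack history.

**Theorem 2.3** (Lee and Mathur [13]). *Linearizability of an unambiguous stack history with $n$ push, pop and peek operations can be decided in time $O(n\log n)$.*

## 3. Linearizability as scheduling

Fix a closed history $H$. An *$s$-value* is a value whose operations are all at end $s$. The $s$-values form a stack history $H_s$. The remaining values, and the individual $\mathit{empty}$ operations, are called *jobs*. Every job has an operation at each end.

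A time $t\in\{0,\dots,N\}$ is *free at $s$* unless some $s$-value has operations $o,o'$ with $\mathit{res}(o)<t<\mathit{inv}(o')$. Let $F_s$ be the set of these free times. It contains $0$ and $N$.

A *point* is a pair $P=(P_L,P_R)\in F_L\times F_R$, to be read as one clock for each end. Points are ordered componentwise, with meet $\wedge$ and join $\vee$.

**Definition 3.1.** A *timing* of a job gives each of its operations $o$ a time in $I(o)$ that is free at the end or ends of $o$. For a value, the push must have the least of these times and the pop the greatest, with ties allowed. The *start* $S$ and the *finish* $T$ of the timing are the points formed by the least, respectively greatest, times that it uses at the two ends.

A *schedule* of a set of jobs in a window $[P,Q]$ is an ordering of the jobs, with timings, such that
$$P\le S_1\le T_1\le S_2\le\dots\le T_m\le Q. \tag{1}$$
For the empty set this means $P\le Q$. The default window is $[(0,0),(N,N)]$.

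Deleting jobs from a schedule leaves a schedule.

**Proposition 3.2.** *$H$ is linearizable iff $H_L$ and $H_R$ are linearizable and the jobs of $H$ have a schedule.*

*Proof.* For the left-to-right direction, fix a linearization. Its restrictions linearize $H_L$ and $H_R$.

We claim that no operation $o$ of a job at end $s$ lies between the push and the pop of an $s$-value $u$. For an $\mathit{empty}$ this is (P1). If $o$ belongs to a value $v$, then $v$ is nearer to $s$ than $u$. Since $u$ is pushed and popped at $s$, the value $v$ is pushed after $u$ and popped before it. So $u$ separates $v$ from $\bar s$ during the whole life of $v$, and $v$ is not a job. This proves the claim. It follows that $\tau(o)$ is free at $s$, so the timestamps give a timing of every job.

Next, of any two jobs one is *ahead*: at each end, all its operations precede all those of the other. This is clear if one job is over before the other begins, which by (P1) includes the case of an $\mathit{empty}$.

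Otherwise the jobs are values $u,v$ that overlap from the later push to the earlier pop, with $u$ to the left of $v$, say. In the overlap, endpoints included, $u$ has operations only at $L$ and $v$ only at $R$. Both therefore have operations outside the overlap. Only one of them can have operations before it, and only one after it. So one acts before the overlap and the other after it, and the former is ahead. Ordering the jobs by their first operations at $L$ now gives a schedule.

For the right-to-left direction, take a schedule with job order $<$. Sort the operations of the jobs by time. Break ties by $<$, and within a value put the push first and the pop last. Call the result $w$. It avoids (P0), and at each end it lists operations in job order. If $u<v$ are values then $\mathit{push}(u)$ precedes $\mathit{push}(v)$, because $u$ has an operation at the end where $v$ is pushed. The other patterns are now excluded:

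- In (P1) we would have $u<\mathit{empty}<u$.
- In (P2) the pushes give $v<u$, and the two middle operations give $u<v$.
- In (P3) the pushes give $u<v$. But $\mathit{pop}(u)$ follows an operation of $v$ at each end, so $v<u$.

Hence $w$ is legal.

It remains to insert the other values. For $f\in F_s\setminus\{N\}$ let $f^+$ be the next element of $F_s$. Assign an $s$-value $u$ to the greatest $f\in F_s$ that is at most all response times of $u$. Then $f^+$ exceeds some response time of $u$ and is free, so it is at least all invocation times of $u$. Hence every interval of $u$ meets $[f,f^+]$.

Let $w_{s,f}$ be the restriction of a linearization of $H_s$ to the values assigned to $f$, with each timestamp moved to the nearest time in $[f,f^+]$. This sequence is legal. Its timestamps still do not decrease, and still lie in their intervals.

Merge $w$ and all the $w_{s,f}$ by time, keeping the internal order of each part. At time $t$, put first the operations of the parts $w_{s,f}$ with $f<t$, then those of $w$, then those of the parts $w_{s,t}$. The operations of $w$ at $s$ have times in $F_s$. So each $w_{s,f}$ is consecutive among the operations at $s$.

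Consider a pattern in the merged sequence that involves an $L$-value or an $R$-value. It cannot be (P1), since $\mathit{empty}$ is at both ends. It cannot be (P3), where $v$ is a job with an operation at each end between the push and the pop of $u$. In (P2) the value in question is an $s$-value, and an operation at $s$ of the other value lies between two of its operations, so both values belong to the same part.

Thus every pattern would lie within one part. Since the parts are legal, there is none. ∎

We now describe a job by a constant amount of data. Let
$$A=\{P: P_L\le P_R\},\qquad B=\{P:P_L\ge P_R\}.$$
Since the push comes first and the pop last, the start and finish of a timing lie in the following regions.

| Job | Type | Start region | Finish region |
|---|---|---|---|
| pushed at $L$, popped at $R$ | $AA$ | $A$ | $A$ |
| pushed at $R$, popped at $L$ | $BB$ | $B$ | $B$ |
| bouncing at $L$ | $AB$ | $A$ | $B$ |
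| bouncing at $R$ | $BA$ | $B$ | $A$ |
| $\mathit{empty}$ | | $A\cap B$ | $A\cap B$ |

If some job has no timing, we reject $H$. Otherwise every job $v$ has a least timing $\tau^-$ and a greatest timing $\tau^+$, because timings are closed under pointwise minimum and maximum. Let $E_v$ be the finish of $\tau^-$, the *earliest finish*. Let $D_v$ be the start of $\tau^+$, the *latest start*.

To compute $\tau^-$, place the push, then the peeks, then the pop, each as early as possible. The computation of $\tau^+$ is symmetric. With successor and predecessor tables for $F_L$, $F_R$ and $F_L\cap F_R$, this takes time $O(n)$ for all jobs together.

**Definition 3.3.** A *box* for a job $v$ is a pair of points $S\le T$, in the start and finish regions of $v$ respectively, with $S\le D_v$ and $E_v\le T$.

**Lemma 3.4.** *The start and finish of any timing form a box. Conversely, for every box $(S,T)$ there is a timing with start at least $S$ and finish at most $T$.*

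*Proof.* The first statement is immediate. For the second, let $\tau^0$ give an operation at $s$ the time $S_s$, except that a pop at $s$ gets $T_s$. For an $\mathit{empty}$ this is well defined because $S_L=S_R$.

By the choice of regions, the push gets the smaller coordinate of $S$ and the pop the larger coordinate of $T$. So $\tau^0$ meets all requirements on a timing except possibly the intervals. These requirements are preserved by minimum and maximum. Hence
$$\tau=\min\bigl(\tau^+,\max(\tau^-,\tau^0)\bigr),$$
which lies between $\tau^-$ and $\tau^+$, is a timing. For an operation $o$ at $s$ we have
$$S_s\le\min(\tau^+(o),\tau^0(o))\le\tau(o)\le\max(\tau^-(o),\tau^0(o))\le T_s. \qquad ∎$$

So a schedule may equally be given by boxes satisfying (1).

## 4. Histories without bouncing values

A job $v$ that does not bounce has a single region $K_v\in\{A,B,A\cap B\}$, which contains $E_v$ and $D_v$. Each region is closed under $\wedge$ and $\vee$ and contains $(N,N)$. So there is a least point $\mathit{cl}_v(P)$ of $K_v$ above a given point $P$. Put
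$$f_v(P)=\mathit{cl}_v(P)\vee E_v.$$
If $P\le D_v$ then $(\mathit{cl}_v(P),f_v(P))$ is a box for $v$. Conversely, if $(S,T)$ is a box for $v$ with $P\le S$, then $P\le D_v$ and $f_v(P)\le T$.

Fix a set $J$ of such jobs and a window $[P,Q]$. A job $v\in J$ is *available* if $P\le D_v$, $f_v(P)\le Q$, and $f_v(P)\le D_w$ for all $w\in J\setminus\{v\}$. The *height* of a point is its larger coordinate.

**Lemma 4.1.** *If $J$ is nonempty and has a schedule in $[P,Q]$, then some job is available. Let $v$ be an available job for which $f_v(P)$ has least height. Then $J$ has a schedule in $[P,Q]$ iff $J\setminus\{v\}$ has one in $[f_v(P),Q]$.*

*Proof.* The right-to-left implication follows by putting $v$ first.

Conversely, take a schedule $v_1,\dots,v_m$ with boxes $(S_i,T_i)$. We have $f_{v_1}(P)\le T_1$, and $T_1\le S_i\le D_{v_i}$ for $i>1$. So $v_1$ is available. By the choice of $v$, the point $Z=f_v(P)$ has height at most that of every $T_i$. For $v_i\ne v$ put
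$$T_i'=T_i\vee Z,\qquad S_i'=T_i'\wedge D_{v_i}.$$
A maximal coordinate of $T_i$ is unchanged in $T_i'$ and remains maximal. Hence $T_i'\in K_{v_i}$, so also $S_i'\in K_{v_i}$, and $(S_i',T_i')$ is a box for $v_i$.

Since $v$ is available, $Z\le D_{v_i}$, and so $S_i\vee Z\le S_i'$. This gives $Z\le S_i'$, and $T_j'\le S_i'$ for $j<i$. Finally $T_i'\le Q$. The new boxes form the required schedule. ∎

**Example 4.2.** The choice by height is needed. Consider three values.

- $u$ has $\mathit{push}_L$ at time $1$ and $\mathit{pop}_R$ at time $3$.
- $v$ has $\mathit{push}_L$ at time $2$ and $\mathit{pop}_R$ at time $4$.
- $w$ has $\mathit{push}_R$ and $\mathit{pop}_L$, both with interval $[1,3]$.

Initially $u$ and $w$ are available, with finishes $(1,3)$ and $(1,1)$. The order $w,u,v$ is a schedule. After choosing $u$ first, no job is available.

**Lemma 4.3.** *Whether a set of jobs without bouncing values has a schedule in a given window can be decided in time $O(n\log n)$.*

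*Proof.* First check that $P\le Q$ and $P\le D_v$ for all $v$. Then apply Lemma 4.1 repeatedly, which preserves these inequalities.

Let $M$ be the meet of $Q$ and the points $D_w$ of the remaining jobs. Let $M_v$ be the same meet without $D_v$. Since $\mathit{cl}_v(P)\le D_v$, the job $v$ is available iff
$$\mathit{cl}_v(P)\le M\quad\text{and}\quad E_v\le M_v.$$
The first condition depends only on the region of $v$, and is tested in constant time with the successor tables. Call $v$ *ready* if it satisfies the second. As jobs are removed $M_v$ only grows, so a ready job stays ready.

Keep the coordinates of the points $D_w$ in two search trees. We have $M_v=M$ for all but at most two jobs, one minimizing each coordinate, and we test these directly. The other newly ready jobs are found by advancing pointers, as $M$ grows, through two lists sorted by the coordinates of $E_v$.

Store the ready jobs in one heap per region, keyed by the height of $E_v$. The height of $f_v(P)$ is the larger of the heights of $\mathit{cl}_v(P)$ and $E_v$. So the next job can be chosen among the three heap minima. Each job causes a constant number of tree and heap operations. ∎

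**Theorem 4.4.** *Linearizability of unambiguous deque histories without bouncing values can be decided in time $O(n\log n)$.*

*Proof.* By Lemma 2.1 we either reject, or close the history without creating a bouncing value. The conditions of Proposition 3.2 are then checked by Theorem 2.3 and Lemma 4.3. ∎

## 5. Bouncing values: Tractable cases

We now allow bouncing values, provided that few of them bounce at one of the two ends. Section 5.1 removes the $\mathit{empty}$ operations, and Section 5.2 removes the jobs of type $AB$. Throughout, the sets $F_s$ and the points $E_v,D_v$ remain those of the whole history.

### 5.1 Empty operations

Call the points of $A\cap B$ *diagonal*. For diagonal points $Z<Z'$ let
$$J(Z,Z')=\{v : E_v\not\le Z\text{ and }Z'\not\le D_v\}.$$
Draw an edge from $Z$ to $Z'$ if $J(Z,Z')$ contains no $\mathit{empty}$ and has a schedule in $[Z,Z']$.

**Lemma 5.1.** *The jobs of $H$ have a schedule iff there is a path from $(0,0)$ to $(N,N)$.*

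*Proof.* In a schedule given by timings, each $\mathit{empty}$ occupies one diagonal point. List these points together with $(0,0)$ and $(N,N)$, and let $Z<Z'$ be consecutive in the list. Consider the part of the schedule after the last $\mathit{empty}$ at $Z$ and before the first one at $Z'$. For the two added points, use the beginning or the end of the schedule instead.

Jobs before this part have $E_v\le Z$, and jobs after it have $Z'\le D_v$. So the part contains $J(Z,Z')$. It lies in $[Z,Z']$ and has no $\mathit{empty}$, which gives an edge.

Conversely, given a path $Z_0,\dots,Z_r$, concatenate the schedules of its edges and delete repeated jobs. For a missing job $v$, take the greatest $i$ with $Z_i\le D_v$. Then $i<r$, and $v\notin J(Z_i,Z_{i+1})$ gives $E_v\le Z_i$. Diagonal points belong to all regions, so $v$ can be inserted with the box $(Z_i,Z_i)$. ∎

### 5.2 Jobs bouncing at one end

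**Lemma 5.2.** *Let $J$ be a set of jobs with no $\mathit{empty}$ and with $k$ jobs of type $BA$. Suppose that an oracle decides the existence of schedules for subsets of $J$ without jobs of type $AB$. Then the existence of a schedule of $J$ in $[P,Q]$ can be decided in time $3^kn^{O(1)}$.*

*Proof.* Number the jobs arbitrarily. For a point $Z$ put
$$\mathcal E(Z)=\{v\in J:E_v\le Z\},\qquad \mathcal D(Z)=\{v\in J:Z\le D_v\}.$$
These sets and the initial segments of the numbering are called *basic*. A set is *simple* if it is the union of

- an arbitrary set of jobs of type $BA$, and
- a Boolean combination of the four type classes and at most nine basic sets.

There are $2^kn^{O(1)}$ simple sets, and $3^kn^{O(1)}$ pairs of disjoint ones.

The algorithm marks triples $(X,P',Q')$, with $X$ simple, in order of increasing $|X|$. If $X$ has no job of type $AB$, it marks the triple iff the oracle finds a schedule of $X$ in $[P',Q']$. Otherwise it marks the triple iff there are a partition $X=X_1\uplus\{u\}\uplus X_2$, with $u$ of type $AB$, and a box $(S,T)$ for $u$, such that $(X_1,P',S)$ and $(X_2,T,Q')$ are marked.

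This takes the stated time, and every marked triple has a schedule. It remains to show that $(J,P,Q)$ is marked if it has a schedule. Fix one, and let $(S_1,T_1),\dots,(S_m,T_m)$ be the boxes of its jobs of type $AB$, in order. Keeping these boxes fixed, we arrange three properties.

*(a) A job $v$ of type $AA$ is before box $i$ iff $E_v\le S_i$.*

The "only if" part holds in any schedule. Suppose that $v$ is after some box $i$ with $E_v\le S_i$, and take the least such $i$. Then $S_i\le D_v$ and $S_i\in A$. So we can move $v$ immediately before box $i$, with the box $(S_i,S_i)$.

*(b) A job $v$ of type $BB$ is after box $i$ iff $T_i\le D_v$.*

Symmetrically, if $v$ is before some box $i$ with $T_i\le D_v$, take the greatest such $i$. Move $v$ immediately after box $i$, with the box $(T_i,T_i)$.

For the third property, let $w$ be of type $AB$ and put
$$r(w)=\min\{i:E_w\le T_i\},\qquad d(w)=\max\{i:S_i\le D_w\}.$$
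Box $i$ is a box for $w$ iff $r(w)\le i\le d(w)$. Let $\prec$ order the jobs of type $AB$ by $d$, with ties broken by the numbering.

*(c) If $u$ occupies box $i$ and $w\prec u$, then $w$ is before box $i$ iff $E_w\le T_i$.*

Again "only if" always holds. Suppose that $w$ occupies a box $j>i$ and $r(w)\le i$. Since $j\le d(w)\le d(u)$, the two jobs can exchange boxes. Each exchange decreases the sequence of occupants lexicographically, so after finitely many exchanges (c) holds.

Note that $d(w)\ge i$ iff $w\in\mathcal D(S_i)$. Thus, among the jobs of type $AB$, the set $\{w:w\preceq u\}$ is a Boolean combination of at most three basic sets. They are $\mathcal D(S_{d(u)})$, an initial segment of the numbering, and, if $d(u)<m$, the set $\mathcal D(S_{d(u)+1})$.

Put $T_0=P$ and $S_{m+1}=Q$. For $0\le i<j\le m+1$, let $X_{ij}$ be the set of jobs strictly between boxes $i$ and $j$, where $0$ and $m+1$ denote the two ends of the schedule. Call $(i,j)$ *good* if every job of type $AB$ in $X_{ij}$ is $\prec$-smaller than the occupants of boxes $i$ and $j$, where these exist.

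The pair $(0,m+1)$ is good. If $(i,j)$ is good and $j>i+1$, let $u$, in box $l$, be the $\prec$-greatest job of type $AB$ in $X_{ij}$. Then $(i,l)$ and $(l,j)$ are good.

By (a)–(c), for a good pair the set $X_{ij}$ consists of

- the jobs of type $AA$ in $\mathcal E(S_j)\setminus\mathcal E(S_i)$,
- the jobs of type $BB$ in $\mathcal D(T_i)\setminus\mathcal D(T_j)$,
- the jobs $w\preceq u$ of type $AB$ in $\mathcal E(T_j)\setminus\mathcal E(T_i)$, or none if $j=i+1$, and
- some jobs of type $BA$.

Here the conditions that refer to box $0$ or $m+1$ are dropped. So $X_{ij}$ is simple. By induction on $j-i$, the triple $(X_{ij},T_i,S_j)$ is marked for every good pair. In particular $(J,P,Q)$ is marked. ∎

**Theorem 5.3.** *Linearizability of an unambiguous deque history $H$ can be decided in time $3^kn^{O(1)}$, where $k=\min(k_L(H),k_R(H))$.*

*Proof.* By symmetry assume $k=k_R(H)$. Replace $H$ by $H^L$, which has $k$ jobs of type $BA$. By Proposition 3.2, Theorem 2.3 and Lemma 5.1, it suffices to solve $O(n^2)$ scheduling instances without $\mathit{empty}$ operations.

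Instances without jobs of type $BA$ are solved in polynomial time by Lemma 5.2, with Lemma 4.3 as the oracle. Exchanging $L$ and $R$ gives a polynomial algorithm for instances without jobs of type $AB$. We use that algorithm as the oracle in a second application of Lemma 5.2. ∎

## 6. Bouncing values: The intractable case

Suppose that time is divided into blocks in which the two ends are alternately free. A bouncing value must then wait for two changes of block, so bouncing values compete for time slots. Those bouncing at one end use the even slots, and the others use the odd slots. We use the two families in turn to pass information between consecutive rows of a grid.

### 6.1 A grid problem

The *colours* are $1,2,3$. A *wire* is a list of three pairs of colours $(a_t,b_t)$, $t=1,2,3$, with repetitions permitted. It *allows* the pairs $(a_t,b_{t'})$ with $t\ne t'$.

A *wired grid* has rows $1,\dots,\ell$, each of $c$ cells. It has a wire for every two vertically adjacent cells. It also has a set of *ties*, each joining two horizontally adjacent cells of an even row $i<\ell$. A *solution* colours the cells so that tied cells have the same colour, and each wire allows the pair of colours of its cells, listed in row order.

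We use the NP-completeness of planar rectilinear 3SAT [12, 4]. An instance is a 3-CNF formula with a drawing on a grid of polynomial size. Variables and clauses are pairwise disjoint horizontal segments. Each occurrence of a variable in a clause is a vertical segment joining the two, called a *leg*, whose interior meets no other segment. By duplicating legs we may assume that every clause has exactly three.

**Lemma 6.1.** *It is NP-hard to decide whether a wired grid has a solution.*

*Proof.* Double all coordinates of the drawing and add a margin, so that the horizontal segments lie in even rows other than the last. Tie consecutive cells of each horizontal segment. Call a cell *used* if it lies on a segment. Two vertically adjacent used cells are consecutive cells of a leg.

Swapping the components of all pairs of a wire transposes the relation that it allows. So we may describe the wire between cells $\alpha$ and $\beta$ with the colour of $\alpha$ first.

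If one of the cells, say $\beta$, is unused, take $(1,1),(2,1),(3,1)$. This wire only requires $\beta$ to have colour $1$.

Now consider the leg of the $t$-th literal of a clause. Let $g=1$ if the literal is positive and $g=2$ otherwise. Let $\alpha,\beta$ be consecutive cells of the leg, with $\alpha$ nearer to the clause. Put $p=t$ if $\alpha$ lies on the clause, and $p=g$ otherwise. The wire consists of $(p,3-g)$ and the two pairs $(q,g)$ with $q\ne p$. It allows $(a,b)$ iff $b\in\{1,2\}$ and $a=p$ implies $b=g$.

Given a solution, make a variable true iff it has colour $1$. If a clause has colour $t$, then colour $g$ propagates along its $t$-th leg to the variable, so the $t$-th literal is true.

Conversely, take a satisfying assignment. Colour true variables $1$ and false ones $2$. Give the interior of each leg the colour of its variable, each clause the index of a true literal, and unused cells colour $1$. This is a solution. ∎

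### 6.2 From grids to histories

Fix a wired grid. We construct a closed history with three kinds of values.

**Guards.** Write $\langle j,a\rangle=3j+a$ for $a\in\{1,2,3\}$. These three times form *block* $j$, and $a$ is the *position* in the block. Let $s_j=L$ for even $j$, and $s_j=R$ for odd $j$.

For every block $j\ge1$ up to the last one used below, add a *guard*. It is pushed at $\bar s_j$ with interval $[3j,3j]$, and popped at $\bar s_j$ with interval $[3j+4,3j+4]$. All other values will be jobs. Hence the times of block $j$ are free at $s_j$ and not at $\bar s_j$. Guards at the same end do not overlap, so $H_L$ and $H_R$ are linearizable.

**Wire values.** Number the cells of each row $0,\dots,c-1$, from left to right in even rows and from right to left in odd rows. Define
$$\sigma(1,0)=2,\qquad \sigma(i,p+1)=\sigma(i,p)+\begin{cases}2&i\text{ even}\\4&i\text{ odd,}\end{cases}\qquad \sigma(i+1,0)=\sigma(i,c-1)+3.$$
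Cell $p$ of row $i$ has *out-slot* $\sigma(i,p)$ and *in-slot* $\sigma(i,p)+1$. The out-slots of a row have the same parity, and this parity alternates between rows.

*Layer* $i$ consists of the wires between rows $i$ and $i+1$. Its wire number $q$, for $0\le q<c$, joins cell $c-1-q$ of row $i$ to cell $q$ of row $i+1$. The *range* of this wire is $\{r,r+2,\dots,d\}$, where $r$ is the out-slot of the first cell and $d$ the in-slot of the second.

We have $d-r=4+6q$, so the range has $3(q+1)$ elements. The ranges of a layer are nested. The wire *owns* the three elements of its range that lie in no smaller range of its layer. They are $r$, $d$ and one element strictly between them.

For each of the three pairs $(a,b)$ of the wire, add a value with these operations:

| Operation | End | Interval |
|---|---|---|
| push | $\bar s_r$ | $[\langle r-1,1\rangle,\ \langle d-1,b\rangle]$ |
| peek | $s_r$ | $[\langle r,a\rangle,\ \langle d,4-b\rangle]$ |
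| pop | $\bar s_r$ | $[\langle r+1,4-a\rangle,\ \langle d+1,3\rangle]$ |

**Tie values.** Consider a tie between cells $p$ and $p+1$ of an even row. If $j$ is the in-slot of cell $p$, then $j+1$ is the out-slot of cell $p+1$. For $g=1,2$ add two values without peeks:

| Value | Push at $s_{j+1}$ | Pop at $s_j$ |
|---|---|---|
| $z_g$ | $[\langle j-1,g+1\rangle,\ \langle j+1,g\rangle]$ | $[\langle j,1\rangle,\ \langle j+2,3\rangle]$ |
| $z'_g$ | $[\langle j-1,1\rangle,\ \langle j+1,3\rangle]$ | $[\langle j,g+1\rangle,\ \langle j+2,g\rangle]$ |

The history has $O(\ell c)$ operations. By Proposition 3.2, it is linearizable iff the wire values and tie values have a schedule.

**Lemma 6.2.** *If the jobs have a schedule, then the grid has a solution.*

*Proof.* Fix a schedule with times $\tau$. The *slot* of a wire value is the block of its peek. It belongs to the range of its wire. The push and pop are at the other end, so they lie in a strictly earlier and a strictly later block.

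Slots increase strictly along the schedule. To see this, let the wire value $u$ precede the wire value $w$. The push of $w$ is at the same end as the peek or the pop of $u$. So it is no earlier than the peek of $u$, and the peek of $w$ lies in a later block.

In a layer, the $3(q+1)$ values of wires $0,\dots,q$ therefore fill the range of wire $q$. It follows that the values of each wire occupy the three slots that it owns. Let $(a_t,b_t)$ be the pair of its value in slot $r$, and $(a_{t'},b_{t'})$ that of its value in slot $d$. Call $a_t$ the *out-colour* of its first cell, and $b_{t'}$ the *in-colour* of its second cell. Since $t\ne t'$, the wire allows this pair.

Suppose that a cell has out-colour $a$ and in-colour $b$. Let $u$ occupy its out-slot $j$, and $w$ its in-slot $j+1$. Then $u$ precedes $w$, and comparing operations at the same end gives
$$\langle j,a\rangle\le\tau(\mathit{peek}(u))\le\tau(\mathit{push}(w))\le\langle j,b\rangle,$$
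$$\langle j+1,4-a\rangle\le\tau(\mathit{pop}(u))\le\tau(\mathit{peek}(w))\le\langle j+1,4-b\rangle.$$
Hence $a=b$. So we have a well-defined colouring that satisfies all wires.

Now consider a tie. Let $u$ occupy the in-slot $j$ of its first cell, of colour $b$. Let $w$ occupy the out-slot $j+1$ of its second cell, of colour $a$. If a value $z$ of this tie were scheduled between $u$ and $w$, we would have
$$\tau(\mathit{pop}(u))\le\tau(\mathit{push}(z))\le\tau(\mathit{pop}(z))\le\tau(\mathit{push}(w)).$$
The first time is in a block after $j$ and the last in a block before $j+1$, which is impossible. So $z$ is before $u$ or after $w$.

If $z_g$ is before $u$, comparing their pushes gives $g<b$. If it is after $w$, comparing its push with the peek of $w$ gives $a\le g$. So no $g\in\{1,2\}$ satisfies $b\le g<a$, and hence $a\le b$.

If $z'_g$ is before $u$, comparing its pop with the peek of $u$ gives $g<4-b$. If it is after $w$, comparing their pops gives $4-a\le g$. In the same way we get $4-a\le4-b$. Thus $a=b$. ∎

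**Lemma 6.3.** *If the grid has a solution, then the jobs have a schedule.*

*Proof.* For each wire choose $t\ne t'$ such that its cells have colours $a_t$ and $b_{t'}$. Put value $t$ in slot $r$ and call it *first*. Put value $t'$ in slot $d$ and call it *last*. Put the remaining, *middle*, value in the third slot owned by the wire.

No slot is used twice. Indeed, wires of one layer own disjoint slots, consecutive layers have different parities, and layer $i$ ends before layer $i+2$ begins.

The in-slots of row $1$ are vacant, since they have the wrong parity for layer $1$ and precede all other layers. Symmetrically, the out-slots of row $\ell$ are vacant. Every other in-slot holds a last value, and every other out-slot holds a first value.

Time a value with pair $(a,b)$ in slot $j$ as follows.

| | push | peek | pop |
|---|---|---|---|
| first | $\langle j-1,3\rangle$ | $\langle j,a\rangle$ | $\langle j+1,4-a\rangle$ |
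| middle | $\langle j-1,3\rangle$ | $\langle j,1\rangle$ | $\langle j+1,1\rangle$ |
| last | $\langle j-1,b\rangle$ | $\langle j,4-b\rangle$ | $\langle j+1,1\rangle$ |

These times lie in the prescribed intervals and are free at the required ends. Order the wire values by slot.

Block $j$ contains at most the pop from slot $j-1$, the peek from slot $j$ and the push from slot $j+1$. So operations at the same end in different blocks respect the job order. It remains to check that within a block the positions of these three operations do not decrease.

A pop has position $1$ unless its value is first, and a push has position $3$ unless its value is last. This leaves two cases. They exclude each other, because out-slots are never adjacent.

- Slot $j-1$ holds a first value. Then $j$ is the in-slot of the same cell. The peek, if present, has the same time as the pop.
- Slot $j+1$ holds a last value. Then $j$ is the out-slot of the same cell. The peek, if present, has the same time as the push.

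Thus the wire values form a schedule.

Finally, consider a tie whose cells have colour $a$, with $u$ in the in-slot $j$ and $w$ in the out-slot $j+1$. There are two natural places for a value of this tie:

- immediately before $u$, with push at $\langle j-1,a\rangle$ and pop at $\langle j,4-a\rangle$;
- immediately after $w$, with push at $\langle j+1,a\rangle$ and pop at $\langle j+2,4-a\rangle$.

In the first place its start and finish both equal the start of $u$. In the second they both equal the finish of $w$. Either choice preserves (1). Use the first place for $z_g$ if $g<a$, and for $z'_g$ if $g<4-a$. Use the second place otherwise. All times then lie in their intervals. ∎

**Theorem 6.4.** *Linearizability of unambiguous deque histories is NP-complete. This holds even for closed histories without $\mathit{empty}$ operations in which each value is peeked at most once.*

*Proof.* A linearization can be guessed and checked in polynomial time. Hardness follows from Lemmas 6.1–6.3 and Proposition 3.2. ∎

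**Corollary 6.5.** *Fix a subset of the six methods $\mathit{push}_s,\mathit{pop}_s,\mathit{peek}_s$, $s\in\{L,R\}$. Monitoring unambiguous histories over this subset, with or without $\mathit{empty}$, is NP-complete if the subset contains all six methods, and is in P otherwise.*

*Proof.* Bouncing at $L$ needs three of the methods, and bouncing at $R$ needs the other three. So Theorem 5.3 applies with $k=0$ to every proper subset. The full set is covered by Theorem 6.4. ∎

## 7. Conclusions

For stacks, queues and priority queues, peeks do not affect the $O(n\log n)$ bound on monitoring unambiguous histories. For deques they raise the complexity from $O(n\log n)$ to NP-complete. The source of hardness is the presence of many bouncing values at both ends.

**Connection to general classes of types.** The legal unambiguous sequences of a deque are closed under bijective renaming of values and under deletion of a value. The deque is therefore a container type in the sense of [13]. By Lemma 2.2, legality for closed histories is also given by finitely many forbidden patterns, each with at most four operations on at most two values.

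Theorem 6.4 shows that these properties together do not imply polynomial monitoring, unless P = NP. So no repair of the Horn translation of [7] can rest on them alone. We state this for the explicit properties above, and do not verify the formal axioms for collection types of [7] here.

Theorem 6.4 also shows that non-linearizable deque histories cannot all have polynomial-size, efficiently checkable certificates, unless NP = coNP. This limits the extension of the bad-pattern characterizations of [10, 5].

**Future work.** The degree of the polynomial in Theorem 5.3 is high, and we do not know whether the case $k=0$ can be solved in near-linear time. Our reduction uses many concurrent operations, which leaves open the complexity of deque monitoring parameterized by the number of threads, as in [14]. Histories with pending pops, whose results are unknown, are also not covered by our algorithms.

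## References

[1] P. A. Abdulla, S. Grahn, B. Jonsson, S. Krishna and O. S. Mishra. Efficient linearizability monitoring. *Proc. ACM Program. Lang.* 9(PLDI), article 225, 2025.

[2] C. Auer, C. Bachmaier, F. J. Brandenburg, W. Brunner and A. Gleißner. Data structures and their planar graph layouts. *J. Graph Algorithms Appl.* 22(2):207–237, 2018.

[3] P. Baptiste. Polynomial time algorithms for minimizing the weighted number of late jobs on a single machine with equal processing times. *J. Scheduling* 2(6):245–252, 1999.

[4] M. de Berg and A. Khosravi. Optimal binary space partitions for segments in the plane. *Int. J. Comput. Geom. Appl.* 22(3):187–205, 2012.

[5] A. Bouajjani, M. Emmi, C. Enea and J. Hamza. On reducing linearizability to state reachability. *Inf. Comput.* 261:383–400, 2018.

[6] J. Elffers and M. de Weerdt. Scheduling with two non-unit task lengths is NP-complete. arXiv:1412.3095, 2014.

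[7] M. Emmi and C. Enea. Sound, complete, and tractable linearizability monitoring for concurrent collections. *Proc. ACM Program. Lang.* 2(POPL), article 25, 2018.

[8] P. B. Gibbons, J. L. Bruno and S. Phillips. Black-box correctness tests for basic parallel data structures. *Theory Comput. Syst.* 35(4):391–432, 2002.

[9] P. B. Gibbons and E. Korach. Testing shared memories. *SIAM J. Comput.* 26(4):1208–1244, 1997.

[10] T. A. Henzinger, A. Sezgin and V. Vafeiadis. Aspect-oriented linearizability proofs. In *CONCUR*, pages 242–256, 2013.

[11] M. Herlihy and J. M. Wing. Linearizability: A correctness condition for concurrent objects. *ACM Trans. Program. Lang. Syst.* 12(3):463–492, 1990.

[12] D. E. Knuth and A. Raghunathan. The problem of compatible representatives. *SIAM J. Discrete Math.* 5(3):422–427, 1992.

[13] Z. H. Lee and U. Mathur. Efficient decrease-and-conquer linearizability monitoring. *Proc. ACM Program. Lang.* 9(OOPSLA2), article 345, 2025.

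[14] Z. H. Lee and U. Mathur. Fixed parameter tractable linearizability monitoring. *Proc. ACM Program. Lang.* 10(PLDI), article 237, 2026.
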